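# Strong parallel repetition for the Mermin games

Claude

*Autonomous unpublished manuscript*

### Abstract

Classical players can win the $k$-player Mermin game with probability $\frac12+2^{-\lceil k/2\rceil}$, and no more. We show that they win $n$ parallel copies of the game with probability at most $(\frac12+5\cdot 2^{-k/256})^n$, for all $k$ and $n$. The value of the repeated game is therefore $(\frac12+2^{-\Theta(k)})^n$, uniformly in $n$. For three players, where the game is the GHZ game, we prove the bound $2^{-n/6}$. A recent sum-difference inequality then places the decay rate between the known lower bound $\sqrt3/2=0.8660\ldots$ and $0.8867$.

---

This paper concerns the rate at which the classical value of the Mermin games decays under parallel repetition. We determine this rate for many players, up to the constant in the exponent of the error term. For three players we locate it to within three percent.

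*Definition* 0.1. Let $k\ge3$. In the *Mermin game*, $k$ players receive bits $u_1,\dots,u_k$, chosen uniformly subject to $\sum u_p$ being even. Without communicating, they answer with bits $w_1,\dots,w_k$. They win if
$$\sum_p w_p\equiv \frac12\sum_p u_p \pmod 2 .$$
The case $k=3$ is the *GHZ game*.

*Definition* 0.2. Suppose $n$ independent rounds are played at once, so that each of a player's answers may depend on all $n$ of that player's questions. We write $v(k,n)$ for the largest probability of winning every round.

Players who share entanglement can always win. For classical players, shared randomness does not increase the value, and one has [10], [2]
$$v(k,1)=\tfrac12+2^{-\lceil k/2\rceil}. \tag{1}$$
Playing the rounds separately gives $v(k,n)\ge v(k,1)^n$. The problem is to decide how much can be gained by playing them jointly.

Raz's theorem [11] gives exponential decay for games with two players. Dinur, Harsha, Venkat and Yuen [4] singled out the GHZ game as a test case for three players. Holmgren and Raz [7] proved that $v(3,n)$ decays at least polynomially (see also [6]), and Braverman, Khot and Minzer [3] proved
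$$v(3,n)\le 2^{-cn} \tag{2}$$
for an unspecified small constant $c>0$. In the other direction, Zong [14] recently showed that
$$\lim_{n\to\infty}v(3,n)^{1/n}\ge \sqrt3/2, \tag{3}$$
which is well above $v(3,1)=3/4$. So joint play does help, by an exponential factor.

The bound (2) passes to larger $k$ with the same constant. It leaves open whether joint play can keep the rate $v(k,n)^{1/n}$ away from $1/2$, although the advantage in (1) tends to zero exponentially. We know of no earlier bound which rules this out. Our main result shows that the advantage per round remains exponentially small.

**THEOREM 0.3.** *For all $k\ge3$ and $n\ge1$,*
$$\left(\tfrac12+2^{-\lceil k/2\rceil}\right)^n\le v(k,n)\le\left(\tfrac12+5\cdot2^{-k/256}\right)^n .$$

The lower bound is immediate from (1). The constant $256$ was chosen to keep the arithmetic simple, and it makes the upper bound useful only for large $k$. For smaller $k$ we have the following.

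**THEOREM 0.4.** *For all $n\ge1$ we have $v(3,n)\le2^{-n/6}$. If $m\ge2$ and $k\ge k_m:=1+m(m+1)/2$, then*
$$v(k,n)\le 2^{-n(1-(m+1)/k_m)} .$$

For instance, $v(4,n)\le 2^{-n/4}$. The proofs of both theorems are self-contained, apart from (1). Using a computer-assisted inequality of Farnamfar [5], we also obtain $v(3,n)\le0.8867^n$. We do not determine the limit in (3) exactly.

We now outline the proof of Theorem 0.3. Following [3], we regard the strategy of one player as a subset of $(\mathbb Z/4\mathbb Z)^n$ with one element in each class modulo $2$. The players win when their elements sum to zero. In Section 2 this reduces the theorem to a bound on the Fourier moments of a single such set.

If a strategy beats the trivial value $2^{-n}$ by a factor $2^E$, then every partial sum of a random winning tuple lacks $E$ bits of entropy (Section 3). On the other hand, the vertices of a high-dimensional cube with independent uniform edges cannot all lack much entropy, however the base point depends on the edges. This is an entropy form of the Cauchy–Schwarz argument behind Szemerédi's cube lemma. It is analogous to the fact that a set containing a translate of every $r$-dimensional subspace of a finite vector space must be large [9]. We therefore look for cubes among the partial sums.

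The edges of such a cube are signed sums of the players' elements, and they need many terms in order to be nearly uniform. With disjoint supports there would not be enough players to obtain an exponential bound. We let the supports overlap, taking them from a binary code. The overlaps produce correction terms, but these depend only on certain sums modulo $2$, on which we condition. Section 4 bounds the cost of this conditioning. Section 5 constructs codes for which the first $a$ edges require only $O(a)$ such sums.

The edges are shown to be nearly uniform in Section 6. Changing one sign changes a signed sum by $2x$, and $2x$ determines a player's element $x$. This comparison of a sum with a difference is the mechanism behind the sum-difference estimates of Bourgain [1] and Katz and Tao [8], which we use in the entropy language of Ruzsa [12]. The cube argument is given in Section 7, and Section 8 closes an induction on $k$. Theorem 0.4 is proved in Section 9.

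## 1. Notation and preliminaries

We write $G=(\mathbb Z/4\mathbb Z)^n$ and $V=(\mathbb Z/2\mathbb Z)^n$. The *parity* $\bar x\in V$ of $x\in G$ is its reduction modulo $2$. Note that $2x=-2x$, and that $2x$ and $\bar x$ determine each other. In particular $2\eta\in G$ makes sense for $\eta\in V$.

We write $[k]=\{1,\dots,k\}$. The subsets of $[k]$ form a vector space over $\mathbb F_2$ under symmetric difference, which we denote by $+$. The symbol $\operatorname{avg}_I$ denotes the average over all $I\subset[k]$. Inside an entropy, $I$ is always a fixed parameter.

Logarithms are to base $2$. All random variables take finitely many values, and $H$ denotes Shannon entropy. We say that $Y$ *determines* $W$ if $W$ is a function of $Y$. We use the chain rule, the fact that conditioning does not increase entropy, and submodularity in the following form. If each of $Y$ and $Y'$ determines $W$, then
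$$H(Y)+H(Y')\ge H(Y,Y')+H(W). \tag{4}$$
The same holds conditionally on any further random variable.

**LEMMA 1.1.** *Let $T$ be a $G$-valued random variable which is determined by $Y$ and also by $Y'$. Then*
$$H(T\mid\bar T)\le H(Y\mid\bar T)+H(Y'\mid\bar T)-H(Y,Y')+n .$$

*Proof.* Apply (4) conditionally on $\bar T$, and use $H(Y,Y'\mid \bar T)\ge H(Y,Y')-n$. $\square$

## 2. Reduction to transversals

*Definition* 2.1. A *transversal* is a set $A\subset G$ containing exactly one element of each parity.

Translates and negatives of transversals are transversals. Suppose that a player answers the question vector $u\in\{0,1\}^n$ with $w(u)\in\{0,1\}^n$. Then $\{u+2w(u)\}$ is a transversal, and every transversal arises in this way.

The winning condition in a single round reads $\sum_p(u_p+2w_p)\equiv0\pmod 4$, and this implies the promise that $\sum_p u_p$ is even. Hence the strategy $A_1,\dots,A_k$ wins all rounds with probability $2^{-(k-1)n}\#\mathcal W$, where
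$$\mathcal W=\{(x_1,\dots,x_k)\in A_1\times\dots\times A_k:\ x_1+\dots+x_k=0\} \tag{5}$$
is the set of *winning tuples*.

For a transversal $A$, a frequency $\xi\in G$ and an integer $j\ge2$, put
$$\hat A(\xi)=2^{-n}\sum_{x\in A}i^{\,\xi\cdot x},\qquad M_j(A)=\sum_{\xi\in G}|\hat A(\xi)|^j,\qquad F_j(A)=\log M_j(A).$$
Orthogonality of characters gives
$$\#\mathcal W=2^{(k-2)n}\sum_{\xi\in G}\prod_{p=1}^k\hat A_p(\xi). \tag{6}$$

**LEMMA 2.2.** *For every transversal $A$ and every $\xi\in G$,*
$$\sum_{\eta\in V}|\hat A(\xi+2\eta)|^2=1 . \tag{7}$$
*Consequently $n=F_2(A)\ge F_3(A)\ge\dots\ge0$.*

*Proof.* Identify $A$ with $V$ by parity. The numbers $\hat A(\xi+2\eta)$ are then the Walsh–Fourier coefficients of the function $x\mapsto i^{\,\xi\cdot x}$, which has modulus one. So (7) is Parseval's identity. Summing it over the $2^n$ cosets of $2G$ gives $M_2(A)=2^n$. The remaining claims follow from $|\hat A|\le \hat A(0)=1$. $\square$

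Sections 3 to 8 are devoted to the following estimate.

**PROPOSITION 2.3.** *For every transversal $A$ and every even $k\ge2$,*
$$F_k(A)\le 8n\,2^{-k/256}.$$

*Proof of Theorem* 0.3, *assuming Proposition* 2.3. Put $\varepsilon=\min(1,10\cdot2^{-k/256})$. By the proposition and Lemma 2.2, we have $F_k(A)\le\varepsilon n$ for every transversal, whether $k$ is even or odd. By (6) and Hölder's inequality, any strategy wins with probability at most
$$2^{-n}\prod_pM_k(A_p)^{1/k}\le 2^{-n}2^{\varepsilon n}.$$
Since $2^\varepsilon\le1+\varepsilon$ for $0\le\varepsilon\le1$, this is at most $(\frac12+\frac\varepsilon2)^n$. $\square$

## 3. Partial sums of a winning tuple

Let $X=(X_1,\dots,X_k)$ be uniformly distributed on a nonempty set $\mathcal W$ of the form (5). For $I\subset[k]$ we write
$$T_I=\sum_{p\in I}X_p .$$
Given its parity, $T_I$ could have up to $n$ bits of entropy. Any advantage of the strategy is subtracted from this amount.

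**LEMMA 3.1.** *If $\log\#\mathcal W=(k-2)n+E$, then $H(T_I\mid\bar T_I)\le n-E$ for every $I\subset[k]$.*

*Proof.* The first $k-1$ entries determine $X$, so $E\le n$. This settles the cases $I=\emptyset$ and $I=[k]$, in which $T_I=0$.

Otherwise put $Y=(X_p)_{p\in I}$ and $Y'=(X_p)_{p\notin I}$. Each of these determines $T_I$, because the total sum is zero. Given $\bar T_I$, the parity of the last entry of $Y$ is determined by the other entries, and hence so is the last entry itself. Thus $H(Y\mid\bar T_I)\le(\#I-1)n$. Likewise $H(Y'\mid\bar T_I)\le(k-\#I-1)n$. Lemma 1.1 gives
$$H(T_I\mid\bar T_I)\le(k-2)n-\big((k-2)n+E\big)+n=n-E. \qquad\square$$

From now until the end of Section 8 we fix a transversal $A$ and an even integer $k$, and abbreviate $M_j(A)$, $F_j(A)$ to $M_j$, $F_j$. We take $A_p=A$ for $p\le k/2$ and $A_p=-A$ for $p>k/2$. By (6) we have $\#\mathcal W=2^{(k-2)n}M_k$, and so
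$$H(T_I\mid\bar T_I)\le n-F_k\quad\text{for all } I\subset[k]. \tag{8}$$

## 4. Parities of cells

*Definition* 4.1. If $\mathcal Q$ is a partition of $[k]$ into nonempty cells, we write $\Pi(\mathcal Q)=(\bar T_K)_{K\in\mathcal Q}$.

The entries of $\Pi(\mathcal Q)$ sum to zero. So if there are $q$ cells, its entropy is at most $(q-1)n$. The shortfall can be bounded in terms of the number of cells alone, regardless of their sizes.

**LEMMA 4.2.** *If $\mathcal Q$ has $q$ cells and $k-2q\ge2$, then*
$$H(\Pi(\mathcal Q))\ge(q-1)n-(F_{k-2q}-F_k).$$

*Proof.* Let $\mathbf P_0$ be the law under which the $X_p$ are independent and uniform on the sets $A_p$. The law of $X$ is $\mathbf P_0$ conditioned on the event $T_{[k]}=0$, which has probability $4^{-n}M_k$.

Fix a possible value $\pi=(\pi_K)$ of $\Pi(\mathcal Q)$. Suppose that $s$ cells are singletons, and let $\mathcal Q^*$ be the set of the other $q-s$ cells. The conditions on the singletons have probability $2^{-sn}$, and they fix the corresponding entries of $X$. Hence for some $y\in G$,
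$$\mathbf P_0\big(\Pi(\mathcal Q)=\pi,\ T_{[k]}=0\big)=2^{-sn}\,\mathbf P_0\Big(\sum_{K\in\mathcal Q^*}T_K=y,\ \ \bar T_K=\pi_K\text{ for all }K\in\mathcal Q^*\Big).$$
Expand the first condition on the right in characters of $G$, and each of the others in characters of $V$. Using independence and $|\hat A_p|=|\hat A|$, we bound the right-hand side by
$$2^{-qn}\,4^{-n}\sum_{\xi\in G}\ \prod_{K\in\mathcal Q^*}\ \sum_{\eta\in V}|\hat A(\xi+2\eta)|^{\#K}. \tag{9}$$

Let $\mu(\xi)=\max_\eta|\hat A(\xi+2\eta)|\le1$. By (7), the innermost sum is at most $\mu(\xi)^{\#K-2}$. Also
$$\sum_{K\in\mathcal Q^*}(\#K-2)=k-2q+s\ge k-2q .$$
The function $\mu$ is constant on each coset of $2G$ and equals $|\hat A|$ at some point of that coset. Therefore $\sum_\xi\mu(\xi)^{k-2q}\le2^nM_{k-2q}$, and (9) is at most $2^{-(q+1)n}M_{k-2q}$.

Dividing by $4^{-n}M_k$, we find that each value of $\Pi(\mathcal Q)$ has probability at most $2^{-(q-1)n}M_{k-2q}/M_k$. The lemma follows. $\square$

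## 5. A nested family of codes

*Definition* 5.1. A *code* is an $\mathbb F_2$-subspace of the space of subsets of $[k]$. It is *separated* if each of its nonempty members has at least $k/8$ elements. A partition $\mathcal Q$ is *adapted* to a code $U$ if every member of $U$ is a union of cells of $\mathcal Q$.

We need a chain of separated codes whose small members are adapted to coarse partitions. The greedy argument of Gilbert and Varshamov provides one.

**LEMMA 5.2.** *Let $1\le r\le k/16$. There are separated codes $C_0\subset C_1\subset\dots\subset C_r$, and partitions $\mathcal P_0,\dots,\mathcal P_r$ with each refining the previous one, such that*

- $C_0=\{\emptyset,[k]\}$ *and* $\mathcal P_0=\{[k]\}$;
- $\dim C_a=a+1$, *and $\mathcal P_a$ is adapted to $C_a$;*
- *for $a\ge1$, the number $q_a$ of cells of $\mathcal P_a$ is at most $16a$.*

*Proof.* For $a\ge1$ let $q_a$ be the least power of two with $q_a\ge8a$. Then $q_a\le16a\le k$. Let $\mathcal P_a$ be the partition of $[k]$ according to the value of $\lceil q_ap/k\rceil$. These partitions are nested, and $\mathcal P_a$ has $q_a$ cells, each with at least $\lfloor k/q_a\rfloor\ge k/(2q_a)$ elements.

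Suppose that $C_{a-1}$ has been constructed. It has $2^a$ members, each a union of cells of $\mathcal P_a$. Let $g$ be a uniformly random union of cells of $\mathcal P_a$. For fixed $h\in C_{a-1}$, Hoeffding's inequality shows that $g+h$ consists of at most $q_a/4$ cells with probability at most $e^{-q_a/8}\le e^{-a}$.

Since $2^ae^{-a}<1$, there is a $g$ for which this happens for no $h$. Every set $g+h$ then has at least $k/8$ elements. In particular $g\notin C_{a-1}$. We let $C_a$ be the span of $C_{a-1}$ and $g$. $\square$

## 6. Signed sums

For $I,g\subset[k]$ define
$$Z_g^I=T_{I+g}-T_I=\sum_{p\in g\setminus I}X_p-\sum_{p\in g\cap I}X_p .$$
Thus $g$ gives the support of the sum, and $I$ gives the signs. The parity of $Z_g^I$ is $\bar T_g$. Comparing the coefficients of each $X_p$ modulo $4$, we obtain
$$Z_{g+h}^I=Z_g^I+Z_h^I+2T_{g\cap h}, \tag{10}$$
$$Z_h^{I+g}=Z_h^I+2T_{g\cap h}. \tag{11}$$
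For a code $U$ we write $Z_U^I=(Z_g^I)_{g\in U}$.

Suppose that $U$ has dimension $u$, and that $\mathcal Q$ is adapted to $U$ and has $q$ cells. For $g,h\in U$, the sets $g$ and $g\cap h$ are unions of cells. So $\Pi(\mathcal Q)$ determines both the parity of $Z_g^I$ and the term $2T_{g\cap h}$ in (10).

Given $\Pi(\mathcal Q)$, the tuple $Z_U^I$ is therefore determined by its entries at a basis of $U$, and each such entry has at most $2^n$ possible values. Hence
$$H(Z_U^I,\Pi(\mathcal Q))\le(u+q-1)n . \tag{12}$$

*Definition* 6.1. For $U$ and $\mathcal Q$ as above, the *defect* is
$$\Lambda(U,\mathcal Q)=(u+q-1)n-\operatorname{avg}_I H(Z_U^I,\Pi(\mathcal Q)).$$

Discarding $Z^I_U$ and applying Lemma 4.2, we get
$$\Lambda(U,\mathcal Q)\le un+F_{k-2q}-F_k\qquad\text{if } k-2q\ge2 . \tag{13}$$
We want to apply this with $u=0$. The next lemma lets us lower the dimension of the code, at the risk of adding a cell to the partition.

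**LEMMA 6.2.** *Let $\mathcal Q$ be adapted to $U$. Suppose that $p\in[k]$ belongs to some member of $U$, and that the cell of $\mathcal Q$ containing $p$ is not a singleton. Let $U'=\{g\in U:p\notin g\}$, and let $\mathcal Q'$ be obtained from $\mathcal Q$ by making $\{p\}$ a separate cell. Then*
$$\Lambda(U,\mathcal Q)\le\tfrac12\Lambda(U',\mathcal Q)+\tfrac12\Lambda(U,\mathcal Q').$$

*Proof.* Note that $U'$ has dimension $u-1$, and that $\mathcal Q'$ has $q+1$ cells and is adapted to $U$. Fix $I$, and put $I'=I+\{p\}$. By (11),
$$Z_g^{I'}=Z_g^I\ \text{ for } g\in U',\qquad Z_g^{I'}=Z_g^I+2X_p\ \text{ for } g\in U\setminus U'.$$

Let $Y=(Z_U^I,\Pi(\mathcal Q))$ and $Y'=(Z_U^{I'},\Pi(\mathcal Q))$. Each of these determines $(Z_{U'}^I,\Pi(\mathcal Q))$. Together they determine $2X_p$, hence $\bar X_p$, and hence $\Pi(\mathcal Q')$. By (4),
$$H(Y)+H(Y')\ge H(Z_{U'}^I,\Pi(\mathcal Q))+H(Z_U^I,\Pi(\mathcal Q')).$$
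Average over $I$. The two terms on the left have the same average. Subtracting both sides from
$$2(u+q-1)n=(u+q-2)n+(u+q)n$$
gives the claim. $\square$

## 7. Cubes of partial sums

We now play (8) against the defects of the codes from Lemma 5.2. The weights $2^{-a}$ below are essential, since our bounds for the defects will deteriorate as $a$ grows.

**PROPOSITION 7.1.** *With $C_a$ and $\mathcal P_a$ as in Lemma* 5.2, *we have*
$$F_k\le2^{-r}n+\sum_{a=1}^r2^{-a}\Lambda(C_a,\mathcal P_a).$$

*Proof.* Write $\Pi_a=\Pi(\mathcal P_a)$, and define
$$d_a=n-\operatorname{avg}_IH\big(T_I\mid Z_{C_a}^I,\Pi_a\big).$$
Clearly $d_r\le n$. Since $T_{[k]}=0$, the variable $\Pi_0$ is constant, and $Z_{[k]}^I=-2T_I$. The conditioning in $d_0$ is therefore exactly on $\bar T_I$, and (8) gives $d_0\ge F_k$. It thus suffices to prove
$$2d_{a-1}\le d_a+\Lambda(C_a,\mathcal P_a)\qquad(1\le a\le r). \tag{14}$$

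Choose $g\in C_a\setminus C_{a-1}$. Fix $I$, and put $Y_I=(Z_{C_{a-1}}^I,\Pi_a)$. Since $\mathcal P_a$ refines $\mathcal P_{a-1}$, the variable $Y_I$ determines $\Pi_{a-1}$.

For $h\in C_{a-1}$, the set $g\cap h$ is a union of cells of $\mathcal P_a$, so $Y_I$ determines $2T_{g\cap h}$. By (11), $Y_I$ determines $Z_{C_{a-1}}^{I+g}$. By (10), the pair $(Y_I,Z_g^I)$ carries the same information as $(Z_{C_a}^I,\Pi_a)$. Using also $T_{I+g}=T_I+Z_g^I$, we obtain
$$
\begin{aligned}
H\big(T_I\mid Z_{C_{a-1}}^I,\Pi_{a-1}\big)+H\big(T_{I+g}\mid Z_{C_{a-1}}^{I+g},\Pi_{a-1}\big)
&\ge H(T_I\mid Y_I)+H(T_{I+g}\mid Y_I)\\
&\ge H(T_I,Z_g^I\mid Y_I)\\
&=H(Z_g^I\mid Y_I)+H\big(T_I\mid Z_{C_a}^I,\Pi_a\big).
\end{aligned}
$$
Averaging over $I$ gives
$$2(n-d_{a-1})\ge\operatorname{avg}_IH(Z_g^I\mid Y_I)+n-d_a . \tag{15}$$

By (12) we have $H(Y_I)\le(a+q_a-1)n$. Since $\dim C_a=a+1$, it follows that
$$\operatorname{avg}_IH(Z_g^I\mid Y_I)\ge\operatorname{avg}_IH(Z_{C_a}^I,\Pi_a)-(a+q_a-1)n=n-\Lambda(C_a,\mathcal P_a).$$
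Inserting this into (15) yields (14). $\square$

## 8. The induction on the number of players

Suppose that Proposition 2.3 fails for $A$, and let $k$ be the least even integer for which it fails. Put
$$\tau=8n\,2^{-k/256},\qquad b=2^{1/128},\qquad\gamma=\frac1{2-b}.$$
Then $F_k>\tau$. Since $F_k\le n$, this forces $k>768$. By the minimality of $k$ we have $F_{k-2q}\le\tau b^q$ whenever $q\ge1$ and $k-2q\ge2$. For such $q$, the estimate (13) gives
$$\Lambda(U,\mathcal Q)\le un+\tau(b^q-1). \tag{16}$$

We remove most of the term $un$ by iterating Lemma 6.2.

**LEMMA 8.1.** *Let $U$ be a separated code of dimension $u$, and let $\mathcal Q$ be a partition adapted to $U$ with $q\le\lceil k/8\rceil$ cells. Then*
$$\Lambda(U,\mathcal Q)\le\Phi(u,q):=\tau\,(b^q\gamma^u-1)+n\,2^u(3/2)^{\,q-k/8}.$$

*Proof.* We use induction on $u$ and, for fixed $u$, downward induction on $q$. The condition $k-2q\ge2$ holds throughout. If $u=0$ or $q\ge k/8$, the claim follows from (16), since $\gamma\ge1$ and $u\le2^u$.

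Now suppose that $u\ge1$ and $q<k/8$. A nonempty member of $U$ has at least $k/8>q$ elements and is a union of cells, so it contains a cell which is not a singleton. Choose $p$ in that cell. Lemma 6.2 and the induction hypothesis give
$$\Lambda(U,\mathcal Q)\le\tfrac12\Phi(u-1,q)+\tfrac12\Phi(u,q+1).$$
The right-hand side equals $\Phi(u,q)$, because $\gamma^{-1}+b=2$ and $\frac12+\frac32=2$. $\square$

Apply Proposition 7.1 with $r=\lfloor k/256\rfloor$. For $1\le a\le r$ we have $q_a\le16a\le k/16$, so Lemma 8.1 applies to $(C_a,\mathcal P_a)$. Since $b^{16}<1.091$ and $\gamma<1.006$, we have $b^{16}\gamma<1.1$. Therefore
$$\Lambda(C_a,\mathcal P_a)\le\tau\,(1.1^{a+1}-1)+n\,2^{a+1}(3/2)^{-k/16}.$$
As $\sum_{a\ge1}2^{-a}(1.1^{a+1}-1)=\frac{1.21}{0.9}-1<0.35$, we conclude that
$$F_k\le2^{-r}n+0.35\,\tau+2rn\,(3/2)^{-k/16}.$$

The first term is at most $2n\,2^{-k/256}=\tau/4$. Since $r\le2^r\le2^{k/256}$ and $(3/2)^{-k/16}\le2^{-k/32}$, the last term is also at most $\tau/4$. Hence $F_k\le0.85\,\tau$, which contradicts $F_k>\tau$. This proves Proposition 2.3, and with it Theorem 0.3. $\square$

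## 9. Games with few players

We begin with the first assertion of Theorem 0.4. The exponent is that of the Katz–Tao inequality [8], whose proof becomes particularly short for transversals.

**PROPOSITION 9.1.** *We have $v(3,n)\le2^{-n/6}$.*

*Proof.* Take an optimal strategy, with winning probability $2^{-\delta}$, and let $(x,y,z)$ be a uniformly random winning tuple. Its entropy is $2n-\delta$. Let $(y',z')$ be a conditionally independent copy of $(y,z)$ given $x$, and put $R=(x,y,z,y',z')$. Then
$$H(R)=2(2n-\delta)-H(x)\ge3n-2\delta .$$
Since $y+z=y'+z'=-x$, we may define
$$D=y-y'=z'-z,\qquad D'=y-z'=y'-z .$$

Apply Lemma 1.1 to $D$, with $Y=(y,y')$ and $Y'=(z,z')$. Each of these pairs has entropy at most $n$ given $\bar D$, and together they determine $R$. Hence $H(D\mid\bar D)\le2\delta$, and so $H(D)\le n+2\delta$. The pairs $(y,z')$ and $(y',z)$ give the same bound for $H(D')$.

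On the other hand, $D+D'=x+2y$. This determines $\bar x$ and hence $x$. It then determines $2y$ and hence $y$. Thus $(D,D')$ determines $R$, and
$$3n-2\delta\le2(n+2\delta).$$
That is, $\delta\ge n/6$. $\square$

Any sum-difference inequality which is valid in $G$ can be used in place of this argument.

**PROPOSITION 9.2.** *Let $\kappa\ge1$. Suppose that $\#\{x-y:(x,y)\in\Gamma\}\le N^\kappa$ whenever $\Gamma\subset G\times G$ and each of $x$, $y$, $x+y$ takes at most $N$ values on $\Gamma$. Then $v(3,n)\le2^{(\kappa-2)n}$.*

*Proof.* Let $\Gamma$ be the set of pairs $(x,y)$ which extend to a winning tuple $(x,y,z)$, and take $N=2^n$. The difference $x-y$ has the same parity as $z$, so it determines $z$. It then determines $2y=-z-(x-y)$, hence $y$, and hence $x$. So the difference map is injective on $\Gamma$, and $\#\mathcal W=\#\Gamma\le2^{\kappa n}$. $\square$

Farnamfar [5, Theorem 2] has shown, by a computer-assisted argument, that this hypothesis holds in every abelian group with $\kappa=1.8264161855\ldots$. Granting that result, we have $v(3,n)\le0.8867^n$, and with (3) we obtain
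$$0.8660<\lim_{n\to\infty}v(3,n)^{1/n}\le0.8867 . \tag{17}$$

For the rest of Theorem 0.4, we recover an entry of $X$ from three partial sums. The same device appears in the distinct sums problem [13].

**PROPOSITION 9.3.** *If $m\ge2$ and $k\ge k_m=1+m(m+1)/2$, then $v(k,n)\le2^{-n(1-(m+1)/k_m)}$.*

*Proof.* Fixing the last entry of a winning tuple, and translating $A_1$ by it, shows that $v(k+1,n)\le v(k,n)$. We may therefore take $k=k_m$, and index the players by the subsets of $[m]$ with at most two elements. Let $X$ be uniform on the winning tuples of an optimal strategy, and write $H(X)=(k-2)n+E$, so that $v(k,n)=2^{E-n}$.

For $j\in[m]$ let $I_j$ be the set of players whose index contains $j$. Consider the $k-1$ partial sums $T_{I_j}$ and $T_{I_j+I_l}$, where $j<l$. The identity
$$T_{I_j}+T_{I_l}-T_{I_j+I_l}=2X_{\{j,l\}}$$
shows that they determine every $X_{\{j,l\}}$. They then determine $X_{\{j\}}$ through $T_{I_j}$, and finally $X_\emptyset$ through the total sum.

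The parities of all these partial sums are determined by the $m$ parities $\bar T_{I_j}$. Lemma 3.1 now gives
$$(k-2)n+E\le mn+(k-1)(n-E),$$
that is, $E\le(m+1)n/k$. $\square$

## 10. Remarks

- Our bounds apply to every pattern of wins and losses. If the first player flips the answers in a set $L\subset[n]$, then losing exactly the rounds in $L$ becomes winning all rounds. So under any strategy, each $L$ is the set of lost rounds with probability at most $v(k,n)$. In particular, for $\theta\le1/2$ the probability of losing at most $\theta n$ rounds is at most $2^{h(\theta)n}v(k,n)$, where $h$ is the binary entropy function. As $k\to\infty$, the exponent tends to that for $n$ fair coins.

- Theorem 0.3 determines, up to a constant factor, how many players are needed before guessing at random is essentially optimal. If $k\ge256\log(10n/\varepsilon)$, then $v(k,n)\le e^\varepsilon2^{-n}$. Conversely, $v(k,n)=O(2^{-n})$ requires $k\ge2\log n-O(1)$.

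- Proposition 2.3 depends on the fact that the extension $0\to V\to G\to V\to0$ does not split. In $V\times V$ a transversal may be a subgroup, and then $F_k=n$ for all $k$. Lemmas 3.1 and 4.2 remain true in that group. The proof of Lemma 6.2 fails there, because changing a sign reveals nothing.

- Two gaps remain. We do not know whether the lower bound (3) is sharp, although (17) leaves little room above it. Nor do we know whether the constant $1/256$ in Theorem 0.3 can be raised to $1/2-o(1)$, which would match a single round.
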